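\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}

\title{Dirac particle in a stochastic magnetic field:\\ Exact long-time behavior for a single field history}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Dirac particle of any mass is considered on a line, Pauli-coupled to a magnetic field whose sign is redrawn at random at regular intervals. Its long-time motion is found without approximating the evolution and without averaging over the field. For almost every field history, the position divided by $\sqrt t$ has an explicit limit distribution, which is never normal. Resonant momenta sustain a ballistic component of weight $t^{-1/2}$, so that the absolute moments of order $q>1$ grow almost surely as $t^{q-1/2}$, with coefficients given in closed form. In particular, the mean square displacement of a well-localized state grows as $t^{3/2}$. The limit distribution follows from an almost sure limit theorem, proved here for quantum walks with unitary noise in any dimension.
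\end{abstract}

\section{Introduction}

Noise that varies in time is known to slow a quantum walk (QW) from ballistic to diffusive spreading. Bracken, Ellinas and Smyrnakis \cite{BES} applied this to a massless Dirac particle in a magnetic field of randomly changing sign. They replaced each step of the evolution by a product of two exponentials, averaged over the field, and obtained a normal distribution with variance proportional to the time $t$. They left open the accuracy of the replacement and the effect of a rest mass.

The general theory of QWs with such noise is due to Ahlbrecht {\em et al.} \cite{AVWW} and Joye \cite{Joye}, with extensions by Hamza and Joye \cite{HJ}. These authors showed that the {\em noise-averaged} distribution tends to a mixture of normal distributions, one for each momentum. This does not determine what happens in a given history of the noise. Indeed Joye gave an example in which the unaveraged behavior remains random, and concluded that almost sure convergence cannot be expected for random QWs. For Dirac waves with a mass varying randomly in time, Kim and Kim \cite{KK} have observed diffusive broadening of pulses numerically.

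We show here that Joye's obstruction is exceptional. Under one algebraic condition, the limit theorem holds for almost every individual history (Theorem 1). The condition is met by the walk of \cite{BES}, and also by the exact Dirac evolution with any mass, whose diffusion coefficient we obtain in closed form (Theorem 2).

The exact motion turns out to differ qualitatively from its approximation. The diffusion coefficient has poles at certain momenta, and near them a part of the wave packet of weight $t^{-1/2}$ continues to move ballistically. We find the almost sure shape of this part, and with it the leading behavior of every absolute moment of order $q>1$ (Theorem 3).

Superdiffusion caused by isolated modes that escape scattering is familiar elsewhere. It occurs in the random dimer model of Dunlap {\em et al.} \cite{DWP}, where the exponents $q-\frac12$ have been established for averaged moments \cite{JSS}, and in the dephasing models of Wang {\em et al.} \cite{WFR}. In the present system the mechanism can be followed for a single history, with exact constants.

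\section{The relativistic system}

We take the system of \cite{BES}, in a fixed helicity eigenspace, and restore the rest mass $m_0$. The Hamiltonian on $L^2({\mathbb R};{\mathbb C}^2)$ is
\begin{equation}
H(t)=cp\,\sigma_3+\big(m_0c^2-\half\hbar\mu B(t)\big)\sigma_2\,.
\end{equation}
Here $B(t)=s_jB_0$ for $(j-1)\Delta<t<j\Delta$, and the signs $s_j=\pm1$ are independent and equally likely. We measure $t$, $x$ and $p$ in units of $\Delta$, $c\Delta$ and $\hbar/c\Delta$, and put
\begin{equation}
m=\frac{m_0c^2\Delta}{\hbar}\,,\quad b=\frac{\mu B_0\Delta}{2}\neq0\,,\quad M_s=m-sb\,,\quad E_s=\sqrt{p^2+M_s^2}\,.
\end{equation}
On the momentum wave function $\hat\psi(p)=(2\pi)^{-1/2}\int e^{-ipx}\psi(x)\,dx$, the evolution up to time $N$ is multiplication by
\begin{equation}
U_N(p)=V_{s_N}(p)\cdots V_{s_1}(p)\,,\qquad V_s(p)=e^{-i(p\sigma_3+M_s\sigma_2)}\,.
\label{exact}
\end{equation}
The walk studied in \cite{BES} has $m=0$ and, in place of $V_s$,
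\begin{equation}
V_s^{\rm QW}(p)=e^{-ip\sigma_3}\,e^{isb\sigma_2}\,.
\label{walk}
\end{equation}

We write $\langle\,\cdot\,\rangle_N$ for the quantum expectation at time $N$, given the history $s_1,s_2,\dots$ and the normalized initial state $\psi$. Averages over the history are written $\E$, and ``almost surely'' refers to the history. The characteristic function $\chi_N(\xi)=\langle e^{i\xi x}\rangle_N$ satisfies
\begin{equation}
\Big|\chi_N(\xi)-\int\hat\psi(p)^\dagger\,U_N(p+\xi)^\dagger U_N(p)\,\hat\psi(p)\,dp\Big|\le\|\hat\psi(\cdot+\xi)-\hat\psi\|\,,
\label{char}
\end{equation}
because it equals the same integral with $\hat\psi(p+\xi)^\dagger$ as the first factor.

\section{Noisy quantum walks without averaging}

In this section the position space is ${\mathbb R}^d$ or ${\mathbb Z}^d$, the coin space is ${\mathbb C}^n$ with $n\ge2$, and the $s_j$ are independent with any common distribution. The unitary matrices $V_s(p)$ are assumed to extend holomorphically to a neighborhood of ${\mathbb R}^d$, with local bounds independent of $s$. The displacement in one step is the vector of Hermitian matrices $iV_s^\dagger\nabla V_s$. We assume that its trace is a constant vector $nr$, and set
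\[
A_s(p)=iV_s^\dagger\nabla V_s-r\,.
\]
For a coined walk $r$ is the mean of the $n$ jumps. For \eqref{exact} and \eqref{walk} it is zero.

On the space ${\cal M}$ of traceless $n\times n$ matrices, let $\Ad_s(p)F=V_s^\dagger FV_s$ and $T(p)=\E\Ad_s(p)$. Our condition is that the noise should distinguish between two momenta:
\begin{quote}
(H) For some pair $p,\tilde p$, the only linear map $J$ on ${\cal M}$ with $J\Ad_s(p)=\Ad_s(\tilde p)J$ for almost all $s$ is $J=0$.
\end{quote}
The operator ${\cal T}(p,\tilde p)=\E[\Ad_s(p)\otimes\Ad_s(\tilde p)]$ is an average of unitary operators, so any vector that it fixes is fixed by almost all of them. When ${\cal M}$ is identified with its dual through $\tr(FF')$, these vectors are the maps $J$. Hence (H) says that the analytic function
\[
\Theta(p,\tilde p)=\det\big(I-{\cal T}(p,\tilde p)\big)
\]
is not identically zero. Now $\Theta$ vanishes whenever $T(p)$ and $T(\tilde p)$ both have fixed vectors. So $\det(I-T)$ is not identically zero either, and $I-T(p)$ is invertible on an open set ${\cal R}$ of full measure. There we define, componentwise,
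\begin{equation}
F=(I-T)^{-1}\E A_s\,,\quad B_s=A_s+\Ad_sF-F\,,\quad \Sigma_{kl}(p)=\frac1n\,\E\tr\big(B_s^kB_s^l\big)\,.
\label{Sigma}
\end{equation}
Note that $\E B_s=0$. Since $A_s+\Ad_sF$ has mean $F$, the components in any one direction satisfy
\begin{equation}
\E\tr B_s^2=\E\tr\big(A_s^2+2A_s\Ad_sF\big)\,.
\label{GK}
\end{equation}

\begin{theorem}
Assume (H). Almost surely, for all initial states $\psi$ simultaneously, the distribution of $(x-Nr)/\sqrt N$ at time $N$ converges weakly to the distribution with characteristic function
\[
\int|\hat\psi(p)|^2\,e^{-y\cdot\Sigma(p)y/2}\,dp\,.
\]
\end{theorem}

The proof uses Gordin's martingale decomposition \cite{Gordin} twice, the second time for two copies of the system driven by the same noise. Comparing two copies is a standard device for random walks in random environments \cite{BS}, and the decorrelation of different Fourier modes is familiar from polarization dispersion in optical fibers \cite{LA}.

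We write $\|\cdot\|_k$ for the $L^k$ norm over histories, with $k\ge2$ arbitrary. For a sum of $N$ martingale differences $d_j$, bounded by a constant $a$ and with conditional variances $v_j$, Burkholder's inequality \cite[Theorem 21.1]{Burk} gives
\begin{equation}
\Big\|\sum d_j\Big\|_{2k}\le C_k\Big(\Big\|\sum v_j\Big\|_k^{1/2}+a\Big)\le 2C_k\,a\sqrt N\,.
\label{burk}
\end{equation}

\begin{proof}
Multiplying $V_s$ by $e^{ip\cdot r}$ in \eqref{char} performs the centering, so we may take $r=0$. Suppose first that $\hat\psi$ is bounded with compact support in ${\cal R}$. Fix $y$ and let $\omega=N^{-1/2}$. Write $A_s,B_s,F$ for their scalar products with $y$, and use a prime for $y\cdot\nabla$.

From $V_s'=-iV_sA_s$ we have
\[
V_s(p+\omega y)^\dagger=\big[I+i\omega A_s-\half\omega^2(A_s^2-iA_s')+O(\omega^3)\big]V_s(p)^\dagger\,.
\]
By \eqref{GK} and $\tr A_s'=0$, the right side of
\[
(I-T)F_2=\half(y\cdot\Sigma y)I-\E\big[A_s\Ad_sF+\half(A_s^2-iA_s')\big]
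\]
is traceless, so this equation defines $F_2\in{\cal M}$. Put $\Phi=I+i\omega F+\omega^2F_2$ and $\Lambda=e^{-\omega^2y\cdot\Sigma y/2}$. Multiplying out gives
\begin{equation}
V_s(p+\omega y)^\dagger\,\Phi\,V_s(p)=\Lambda\Phi+i\omega B_s+\omega^2W_s+O(\omega^3)\,,
\label{corr}
\end{equation}
where $W_s$ is bounded and $\E W_s=0$. Now let
\[
G_j(p)=U_j(p)\,\hat\psi(p)\hat\psi(p)^\dagger\,U_j(p+\omega y)^\dagger\,,\qquad S_j=\int\Lambda^{N-j}\tr(\Phi G_j)\,dp\,.
\]
Up to errors that tend to zero uniformly in the history, $S_0$ is the asserted limit, and $S_N$ is $\chi_N(\omega y)$ by \eqref{char}. From \eqref{corr} and \eqref{burk},
\begin{equation}
S_N-S_0=i\omega\sum_{j<N}X_j(s_{j+1})+O(\omega)\,,\quad X_j(s)=\int\Lambda^{N-j-1}\tr(B_sG_j)\,dp\,,
\label{mart}
\end{equation}
with the error measured in any $\|\cdot\|_k$. The sum is a martingale with bounded differences. We must show that its conditional variance is much smaller than $N$.

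Fix $s$. Then $\sum_j|X_j(s)|^2$ is the integral over $p$ and $\tilde p$ of
\begin{equation}
\sum_{j<N}c_j\tr\big[(B_s(p)\otimes B_s(\tilde p))Z_j\big]\,,\qquad Z_j=G_j(p)\otimes G_j(\tilde p)^\dagger\,,
\label{pair}
\end{equation}
where the numbers $c_j=[\Lambda(p)\Lambda(\tilde p)]^{N-j-1}\in[0,1]$ are monotone in $j$. Where $\Theta\ne0$, write $B_s(p)\otimes B_s(\tilde p)=(I-{\cal T})\Xi$. Cramer's rule gives $\|\Xi\|\le C/|\Theta|$. With $\E_j$ the average conditional on $s_1,\dots,s_j$, the trace in \eqref{pair} equals
\[
\tr\big[\Xi(Z_j-Z_{j+1})\big]+\tr\big[\Xi(Z_{j+1}-\E_jZ_{j+1})\big]+O(\omega\|\Xi\|)\,.
\]
The first term contributes $O(\|\Xi\|)$ to \eqref{pair}, by summation by parts. The second contributes $O(\sqrt N\|\Xi\|)$ in $\|\cdot\|_k$ by \eqref{burk}, and so does the third. Since \eqref{pair} is also $O(N)$, Minkowski's inequality yields, uniformly in $s$,
\[
\Big\|\omega^2\sum_j|X_j(s)|^2\Big\|_k\le C_k\iint\min\Big(1,\frac{\omega}{|\Theta|}\Big)dp\,d\tilde p\le C_k\,\omega^\kappa\iint|\Theta|^{-\kappa}dp\,d\tilde p
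\]
for $0<\kappa\le1$, the integrals being over a compact set. The last integral is finite for small $\kappa$, because a sufficiently small negative power of a nonzero analytic function is locally integrable (by the Weierstrass preparation theorem).

Thus \eqref{burk} gives $\|S_N-S_0\|_{2k}\le C_kN^{-\kappa/4}$, with $\kappa$ independent of $k$. Taking $k$ large, the Borel--Cantelli lemma shows that $\chi_N(y/\sqrt N)$ converges almost surely to the asserted limit.

By Fubini's theorem, almost surely this holds for almost every $y$. Dominated convergence then gives convergence of the expectations of all Schwartz functions, and so weak convergence, since the limit is a probability distribution. Finally, the states considered contain a countable dense set. Replacing $\psi$ by $\phi$ changes each distribution, and the limit, by at most $2\|\psi-\phi\|$ in total variation. The result therefore holds for all $\psi$ at once.
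\end{proof}

Condition (H) cannot simply be dropped. If $V_s=e^{-ip\sigma_3}C_s$ with $C_s\in\{I,\sigma_1\}$, a case of Joye's example, a walker started in a basis state occupies a single site at all times. Here the projection onto $\sigma_3$ is an admissible $J$ for every $p,\tilde p$. On the other hand, (H) holds in two broad situations.

(a) Let $V_s=S(p)C_s$ be a coined walk in any dimension, whose jumps are not all equal. Suppose that the matrices $C_{s'}^\dagger C_s$, with both coins in the support of the coin distribution, act irreducibly on ${\cal M}$ by conjugation. This is so whenever that distribution has a density. Then $J$ commutes with $\Ad_s\Ad_{s'}^{-1}$, which does not depend on the momentum, and so $J$ is a scalar. It vanishes if $S(p)S(\tilde p)^\dagger$ is not a scalar.

(b) Let $n=2$, so that $\Ad_s$ is a rotation of ${\mathbb R}^3$ and $J$ may be taken real, and let $s$ take finitely many values. Suppose that at $p$ two of the rotations have different axes, and angles outside $\pi{\mathbb Z}$. They have no common invariant line or plane, so a nonzero $J$ is invertible. Hence (H) holds if $\tr\Ad_s(\tilde p)\ne\tr\Ad_s(p)$ for some $s$.

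\section{Analysis}

\subsection{The diffusive component}

Consider first the walk \eqref{walk}, with $0<|b|<\pi/2$. Its rotations have axes along $(s\sin p\sin b,\,-s\cos p\sin b,\,\sin p\cos b)$, and the cosine of their half-angle is $\cos p\cos b$, so (b) applies. Here $A_s=\Ad_s\sigma_3$ and $T\sigma_3=\cos2b\;\sigma_3$. Hence $F=\sigma_3\cos 2b/(1-\cos2b)$, and \eqref{GK} gives $\Sigma=\cot^2b$. The normal limit found in \cite{BES} for the averaged walk therefore holds for almost every history and every initial state.

We turn to the exact evolution, and identify $\vec f\cdot\vec\sigma$ with $\vec f$. Let $\vec e_1,\vec e_2,\vec e_3$ be the coordinate vectors, and put
\[
\vec h_s=(0,M_s,p)\,,\qquad \vec n_s=\vec h_s/E_s\,.
\]
Then $\Ad_s$ is the rotation $R_s$ through $-2E_s$ about $\vec n_s$. Since $|\vec n_+\times\vec n_-|=2|bp|/E_+E_-$, criterion (b) applies again. Moreover ${\cal R}$ contains every $p\ne0$ with $\sin E_+\sin E_-\neq0$, because there $R_+$ and $R_-$ have no common fixed vector.

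Write $\vec a_s$, $\vec f$ and $s\vec\eta$ for $A_s$, $F$ and $B_s$, the last form being possible because $\E B_s=0$. Then $\Sigma=|\vec\eta|^2$. Duhamel's formula gives
\[
A_s=\int_0^1e^{i\tau\vec h_s\cdot\vec\sigma}\,\sigma_3\,e^{-i\tau\vec h_s\cdot\vec\sigma}\,d\tau\,.
\]
Thus $|\vec a_s|\le1$, and $\vec f\mapsto\vec a_s+R_s\vec f$ is the flow of $d\vec f/d\tau=\vec e_3-2\vec h_s\times\vec f$ over unit time. This is a screw motion whose axis passes through $\vec o_s=-M_s\vec e_1/2E_s^2$. So \eqref{Sigma} reads
\[
s\vec\eta=(R_s-I)(\vec f-\vec o_s)+(p/E_s)\,\vec n_s\,.
\]
Its parts along and across $\vec n_s$ give, for some scalars $t_s$,
\begin{equation}
s\,\vec h_s\cdot\vec\eta=p\,,\qquad \vec f=\vec o_s-\half s\vec\eta+\half s\cot E_s\;\vec n_s\times\vec\eta+t_s\vec n_s\,.
\label{screw}
\end{equation}
The first equations, for $s=\pm1$, give $\eta_2=-p/b$ and $\eta_3=m/b$. Hence $\vec e_1\cdot(\vec n_s\times\vec\eta)=(p^2+mM_s)/bE_s$. Take the first component of the second equation, multiply by $s$ and sum over $s$. This eliminates $\vec f$ and $t_s$, and leaves
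\[
\eta_1=\sum_s\Big[-\frac{sM_s}{2E_s^2}+\frac{(p^2+mM_s)\cot E_s}{2bE_s}\Big]\,.
\]
Using $-sbM_s=E_s^2-(p^2+mM_s)$, we obtain the following from Theorem 1.

\begin{theorem}
For the exact evolution \eqref{exact}, almost surely and for every initial state, the distribution of $x/\sqrt N$ converges to the mixture of centered normal distributions with weights $|\hat\psi(p)|^2dp$ and variances
\begin{equation}
\Sigma(p)=\frac1{b^2}\left\{p^2+m^2+\Big[1-\frac12\sum_{s=\pm1}(p^2+mM_s)\,\frac{1-E_s\cot E_s}{E_s^2}\Big]^2\right\}.
\label{main}
\end{equation}
\end{theorem}

The diffusion coefficient at momentum $p$ is $c^2\Delta\,\Sigma(p)/2$. For small $p$, $m$ and $b$ we have $b^2\Sigma=1+(p^2+m^2)/3$ up to terms of fourth order, which agrees at leading order with the value $\cot^2b$ for the walk. However, a mixture of centered normal distributions is normal only if the variance takes a single value. As $\Sigma$ is meromorphic and not constant, {\em the exact limit is not normal for any initial state}.

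\subsection{The ballistic component}

From now on $\psi$ is a Schwartz function and $m\pm b\notin\pi{\mathbb Z}$. Call $p_*$ a {\em resonance} if $E_s(p_*)\in\pi{\mathbb Z}$ for one value of $s$ (single) or for both (double). Then $p_*\ne0$. Define, at $p=p_*$,
\begin{equation}
\begin{aligned}
\text{single:}\quad&\rho_*=\frac{|p^2+mM_s|}{2|bp|}\,,&\quad u_*&=\frac{|p|\,|p^2+mM_s|}{E_s^2E_{-s}}\,,\\
\text{double:}\quad&\rho_*=\frac{p^2+m^2}{|bp|}\,,&\quad u_*&=\frac{|p|\sqrt{p^2+m^2}}{E_+E_-}\,.
\end{aligned}
\label{rhou}
\end{equation}
By \eqref{main}, $(p-p_*)^2\Sigma(p)\to\rho_*^2$ as $p\to p_*$. A resonance is {\em active} if $\rho_*>0$, as all but finitely many are, and $\sum_*$ denotes a sum over the active ones.

Let $X_\gamma$ be the position at time $1$ of a classical particle that leaves the origin with unit speed and reverses direction at Poisson rate $\gamma$. This is the telegraph process \cite{Kac}.

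\begin{theorem}
Let $\psi$ be a Schwartz function and $m\pm b\notin\pi{\mathbb Z}$. Almost surely, $\sqrt N$ times the distribution of $|x|/N$ converges vaguely on $(0,\infty)$ to
\begin{equation}
\nu=\sum\nolimits_*|\hat\psi(p_*)|^2\,\frac{\rho_*}{u_*}\int_{-\infty}^\infty{\rm Law}\big(u_*|X_{w^2}|\big)\,dw\,.
\label{nu}
\end{equation}
For each $q>1$, almost surely,
\begin{equation}
\lim_{N\to\infty}\frac{\langle|x|^q\rangle_N}{N^{q-1/2}}=K_q\sum\nolimits_*\rho_*\,u_*^{q-1}\,|\hat\psi(p_*)|^2\,,
\label{moments}
\end{equation}
where
\[
K_q=\sqrt{\frac\pi2}\;\frac{\Gamma(q+1)\,\Gamma(\frac{q-1}2)}{\Gamma(q+\frac12)\,\Gamma(\frac q2)}\,.
\]
The limit is positive whenever $\psi$ is supported in an interval of length less than $2$.
\end{theorem}

\begin{proof}
Put
\[
L_N(p,\xi)=1-\half\tr\big[U_N(p+\xi)^\dagger U_N(p)\big]=\half\|U_N(p+\xi)-U_N(p)\|^2\,,
\]
the two forms being equal because $U_N\in SU(2)$. By \eqref{char},
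\begin{equation}
\Psi_N(y):=\sqrt N\big(1-\re\chi_N(y/N)\big)=\sqrt N\!\int|\hat\psi|^2L_N(p,y/N)\,dp+O(\omega|y|)\,,
\label{PsiN}
\end{equation}
where again $\omega=N^{-1/2}$. We shall compare this with $\Psi(y)=\int(1-\cos yx)\,\nu(dx)$.

\medskip\noindent{\em Step 1: Reduction to windows around the active resonances.}
Let $d(p)$ be the smaller of $1$ and the distance from $p$ to the set consisting of $0$ and the resonances. This set has a bounded number of points in each unit interval. Let $P$ stand for any bound of the form $C_k(1+|p|)^C$.

We have $|\cot E_s|\le C/d$, so $|\vec\eta|\le P/d$. Subtracting the two expressions for $\vec f$ in \eqref{screw} determines $t_\pm$, with a loss of the factor $|\vec n_+\times\vec n_-|^{-1}$. Since $0$ is not a resonance, this gives $|\vec f|\le P(1+|\vec\eta|)/d$.

By \eqref{Sigma},
\[
Y_N:=iU_N^\dagger\partial_pU_N=\sum_{j<N}U_j^\dagger A_{s_{j+1}}U_j=\sum_{j<N}U_j^\dagger B_{s_{j+1}}U_j+F-U_N^\dagger FU_N\,.
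\]
The first sum has norm at most $N$, and the second is a martingale. Hence
\begin{equation}
\|Y_N\|_k\le\min\big(N,\;C_k\sqrt N|\vec\eta|+2|\vec f|\big)\le\frac{P\sqrt N}{\max(d,\omega)}\,.
\label{Y}
\end{equation}
When $p$ moves by at most $\omega$, the denominator changes by at most a factor $2$. Integrating $\partial_pU_N$ therefore gives
\begin{equation}
\|L_N(p,y/N)\|_k\le P\min\big(1,\;y^2/Nd^2\big)\qquad(|y|\le\sqrt N)\,.
\label{L}
\end{equation}
Integrating over $p$, and using $\Psi_N\le2\sqrt N$ for larger $|y|$, we find
\begin{equation}
\|\Psi_N(y)\|_k\le C_k|y|\qquad\text{for all }y\,.
\label{apriori}
\end{equation}

Now fix a small $\varepsilon>0$, and let $|y|\le N^\varepsilon$ and $\xi=y/N$. By \eqref{L} and the decay of $\hat\psi$, we make an error $O(N^{-\varepsilon})$ in \eqref{PsiN} by keeping only the windows
\[
p=p_*+\delta\,,\qquad \delta=\omega w\,,\qquad |w|\le N^{3\varepsilon}\,,\qquad |p_*|\le N^\varepsilon\,,
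\]
around the resonances and $0$. Near $0$ or an inactive resonance, $\vec\eta$ is bounded. There the first bound in \eqref{Y} gives $\int\|Y_N\|_{2k}^2\,dp=O(N)$, so such a window contributes only $O(\omega y^2)$.

For $m=0$ the resonances are uniformly separated. For $m\ne0$, the identity $E_-^2-E_+^2=4mb$ shows that all but finitely many are single, with $|\sin E_{-s}|$ and the distance to the nearest other resonance at least $C^{-1}/|p_*|$. So the windows are disjoint for large $N$.

In what follows, $\Ot(a)$ means a quantity bounded by $C'N^{C\varepsilon}a$, uniformly over the windows, with $C$ independent of $\varepsilon$ and $k$.

\medskip\noindent{\em Step 2: A frame adapted to an active resonance.}
If $E_s\in\pi{\mathbb Z}$, then $R_s=I$ and $\vec a_s=(p/E_s)\vec n_s$. In all cases $\vec a_s\cdot\vec n_s=p/E_s$.

At a single resonance, $T=\half(I+R_{-s})$ is normal. It has the simple eigenvalue $1$, with eigenvector $\vec n_{-s}$, at distance $|\sin E_{-s}|$ from the other eigenvalues. At a double resonance, $(T-I)/\delta$ is analytic in $\delta$, and at $\delta=0$ it is the cross product with $-2\E\vec a_s$. This map is normal and has the simple eigenvalue $0$, with eigenvector $\E\vec a_s$.

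In both cases, analytic perturbation theory gives a real unit eigenvector $\vec e(p)$ of $T(p)$, with eigenvalue $\tau(p)$ and $\tau(p_*)=1$. Evaluating the scalar product, and choosing the sign of $\vec e$, we find $\vec e\cdot\E\vec a_s=u_*$ at $p_*$, with $u_*$ as in \eqref{rhou}.

Choose $Q(p)\in SU(2)$, analytic near $p_*$, with $Q\sigma_3Q^\dagger=\vec e\cdot\vec\sigma$. For $m=0$, symmetry gives $\vec e=\vec e_3$, and we take $Q=I$. For $m\ne0$, the spectral gap just found makes $Q$ analytic and bounded in a disc of radius $C^{-1}/|p_*|$. In either case the first three derivatives of $Q$ are $\Ot(1)$ at the momenta concerned. Write
\[
Q^\dagger V_sQ=\begin{pmatrix}\alpha_s&\beta_s\\-\bar\beta_s&\bar\alpha_s\end{pmatrix},\qquad\theta_s=\bar\alpha_s\beta_s\,.
\]
The equation $T\vec e=\tau\vec e$ says that, for all $p$ near $p_*$,
\begin{equation}
\E\theta_s=0\,,\qquad\tau=1-2\E|\beta_s|^2\,.
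\label{frame}
\end{equation}
In particular $\beta_s(p_*)=0$. So for some $\lambda\ge0$,
\begin{equation}
\begin{gathered}
\beta_s=\Ot(\omega)\,,\qquad\E|\beta_s|^2=\lambda\delta^2+\Ot(\omega^3)\,,\\
\alpha_s=\alpha_s(p_*)\big(1-iu_s\delta+\Ot(\omega^2)\big)\,.
\end{gathered}
\label{taylor}
\end{equation}
Here $u_s$ is the upper diagonal entry of $i(Q^\dagger V_sQ)^\dagger\partial_p(Q^\dagger V_sQ)$ at $p_*$. The terms containing $\partial_pQ$ cancel on the diagonal, because $Q^\dagger V_sQ$ is diagonal there. Thus $u_s=\vec e\cdot\vec a_s$ and $\E u_s=u_*$.

To find $\lambda$, write \eqref{GK} as
\[
\Sigma=\E|\vec a_s|^2+2\,\E[R_s^{-1}\vec a_s]\cdot(I-T)^{-1}\E\vec a_s\,.
\]
As $\delta\to0$, the spectral projection belonging to $\tau$ tends to the orthogonal projection onto $\vec e(p_*)$, a vector fixed by both $R_s(p_*)$. The other eigenvalues contribute $O(1/|\delta|)$. Therefore
\[
\Sigma=\frac{2u_*^2+o(1)}{1-\tau}+O(1/|\delta|)\,,
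\]
and comparison with $\Sigma\sim\rho_*^2/\delta^2$ gives $\lambda=u_*^2/\rho_*^2$.

\medskip\noindent{\em Step 3: The evolution in a window.}
Let $\widehat U_j=Q^\dagger U_jQ$, and write
\[
\widehat U_j(p)\,\widehat U_j(p+\xi)^\dagger=\begin{pmatrix}g_j&z_j\\-\bar z_j&\bar g_j\end{pmatrix}.
\]
Then $g_0=1$, $|g_j|,|z_j|\le1$, and $L_N=1-\re g_N+\Ot(\omega^2)$. With $s=s_{j+1}$ suppressed, and primes now denoting values at $p+\xi$,
\begin{align}
g_{j+1}&=\alpha\bar\alpha'g_j+\beta\bar\beta'\bar g_j+\alpha\bar\beta'z_j-\beta\bar\alpha'\bar z_j\,,\label{g}\\
z_{j+1}&=\alpha\alpha'z_j+\beta\beta'\bar z_j-\alpha\beta'g_j+\beta\alpha'\bar g_j\,.\label{z}
\end{align}
By \eqref{frame} and \eqref{taylor}, the means of the four coefficients in \eqref{g} are
\[
1+iu_*\xi-\lambda\delta^2\,,\qquad\lambda\delta^2\,,\qquad0\,,\qquad0\,,
\]
up to $\Ot(\omega^3)$. For example, $\alpha\bar\beta'=\bar\theta'+(\alpha-\alpha')\bar\beta'$. Define the real-linear map
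\[
{\cal A}g=iu_*y\,g-\lambda w^2(g-\bar g)\,.
\]
Then
\[
g_{j+1}=e^{{\cal A}/N}g_j+2i\im(\bar\theta z_j)+r_j+\Ot(\omega^3)\,,
\]
where the $r_j=\Ot(\omega^2)$ are martingale differences. Since $\re(\bar g{\cal A}g)\le0$, the maps $e^{t{\cal A}}$ are contractions for $t\ge0$, so the errors simply add. Iterating and applying \eqref{burk} to the $r_j$, we obtain in every $\|\cdot\|_k$
\begin{equation}
\re g_N=\re(e^{\cal A}1)+2\sum_{j<N}c_j(w)\im(\bar\theta_{s_{j+1}}z_j)+\Ot(\omega)\,.
\label{gN}
\end{equation}
The numbers $c_j=\re(e^{(N-j-1){\cal A}/N}i)$ are nonrandom and bounded by $1$, and their total variation in $j$ is $\Ot(1)$.

At a single momentum the martingale in \eqref{gN} need not be small, but its integral over $w$ is. Indeed \eqref{z} gives $z_{j+1}=\alpha^2(z_j-2i\theta\im g_j)+\Ot(\omega^2)$. For two points $w,\tilde w$ of the window, put $Z_j=z_j(w)\bar z_j(\tilde w)$. The phases $\alpha_s(p_*)^2$ cancel in this product, so \eqref{frame} and \eqref{taylor} give
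\[
Z_{j+1}-Z_j=-2iu_*\omega(w-\tilde w)Z_j+\tilde r_j+\Ot(\omega^2)\,,
\]
with martingale differences $\tilde r_j=\Ot(\omega)$. Multiply by $c_j(w)c_j(\tilde w)$ and sum over $j$. The left side gives $\Ot(1)$ by summation by parts, and so do the last two terms on the right, using \eqref{burk}. The $u_*$ are bounded away from zero, since they tend to $1$ as $|p_*|\to\infty$. Hence
\[
\Big\|\frac1N\sum_{j<N}c_j(w)c_j(\tilde w)Z_j\Big\|_k\le\Ot(1)\min\Big(1,\frac{\omega}{|w-\tilde w|}\Big)\,.
\]
As $\theta_s=\Ot(\omega)$, integration over $w$ and $\tilde w$ yields, for each $s$,
\[
\Big\|\sum_{j<N}\Big|\int c_j\,\bar\theta_s\,z_j\,dw\Big|^2\Big\|_k=\Ot(\omega)\,.
\]
By \eqref{burk}, the integral over $w$ of the martingale in \eqref{gN} is therefore $\Ot(\omega^{1/2})$.

\medskip\noindent{\em Step 4: Passage to the limit.}
Conditioning on the first reversal shows that $dg/dt={\cal A}g$ is the equation for the characteristic function of the telegraph process. Thus $\re(e^{\cal A}1)$ is the mean of $\cos(u_*yX_{\lambda w^2})$. The velocity correlation of that process is $e^{-2\gamma t}$, so the mean square of $X_\gamma$ is at most $1/\gamma$. Therefore
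\[
0\le1-\re(e^{\cal A}1)\le\min\big(2,\;\rho_*^2y^2/2w^2\big)\,.
\]
This bound lets us extend each $w$-integral to the whole line, and the sum to all active resonances, with error $O(N^{-\varepsilon})$. It also gives $\Psi(y)\le C|y|$. Replacing $|\hat\psi(p)|^2$ by $|\hat\psi(p_*)|^2$ in each window costs $\Ot(\omega)$, and rescaling $w$ by $\sqrt\lambda=u_*/\rho_*$ produces \eqref{nu}. So for $\varepsilon$ small enough, independently of $k$,
\begin{equation}
\|\Psi_N(y)-\Psi(y)\|_k\le C_kN^{-\varepsilon}\qquad(|y|\le N^\varepsilon)\,.
\label{rate}
\end{equation}

Let $\varphi$ be even and compactly supported. Suppose either that it is smooth and vanishes near $0$, or that it is $|x|^q$ times a smooth cutoff equal to $1$ on $[-2,2]$. Fourier inversion gives
\[
\varphi(x)=\int(1-\cos yx)\,\zeta(y)\,dy\,,\qquad|\zeta(y)|\le C(1+|y|)^{-1-q}\,,
\]
where in the first case any $q>1$ will do. Using \eqref{rate} for $|y|\le N^\varepsilon$ and \eqref{apriori} elsewhere,
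\[
\Big\|\sqrt N\,\langle\varphi(x/N)\rangle_N-\int\varphi\,d\nu\Big\|_k\le C_k\big(N^{-\varepsilon}+N^{-\varepsilon(q-1)}\big)\,.
\]
As $k$ is arbitrary, the convergence is almost sure. A countable dense family of functions of the first kind gives the vague convergence. For the moments, the cutoff is immaterial: $\nu$ is carried by $[0,1]$, and since Dirac's equation propagates at speed at most $1$, the region $|x|>2N$ contributes less than any power of $1/N$.

\medskip\noindent{\em Step 5: The constant.}
We have proved \eqref{moments} with $K_q$ equal to the integral over $w$ of the mean of $|X_{w^2}|^q$. At time $t$ the telegraph process is distributed as $tX_{\gamma t}$. The real part $\phi$ of its characteristic function obeys $\ddot\phi+2\gamma\dot\phi+y^2\phi=0$, with $\phi(0)=1$ and $\dot\phi(0)=0$. Hence
\[
\int_0^\infty e^{-t}\phi\,dt=\frac{1+2\gamma}{1+2\gamma+y^2}\,.
\]
This is the characteristic function of a two-sided exponential distribution, whose $q$th absolute moment is $\Gamma(q+1)(1+2\gamma)^{-q/2}$. Setting $\gamma=w^2$ and integrating over $w$, we get
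\[
K_q\,\Gamma(q+\half)=\Gamma(q+1)\int_{-\infty}^\infty(1+2w^2)^{-q/2}dw\,,
\]
which is the stated value.

Finally, let $\psi$ be supported in an interval of length $\ell<2$, which we may center at $0$. A nonzero component of $\hat\psi$ is entire and bounded by $Ce^{\ell|\im p|/2}$. By Jensen's formula, the number $n(r)$ of its zeros in $|p|\le r$ satisfies $\int_1^Rn(r)\,dr/r\le\ell R/\pi+O(\log R)$. There are at least $2r/\pi-O(1)$ active resonances in $[-r,r]$, so they cannot all be zeros.
\end{proof}

For the massless particle, the resonances are at $p_*=\pm\sqrt{j^2\pi^2-b^2}$ for integers $j>|b|/\pi$. They have $\rho_*=|p_*/b|$ and $u_*=1-b^2/j^2\pi^2$. With $x$ and $t$ in physical units, \eqref{moments} gives, almost surely,
\begin{equation}
\frac{\langle x^2\rangle}{t^{3/2}}\;\longrightarrow\;\frac{4\sqrt{2\pi}}{3}\,\frac{c^2\sqrt\Delta}{|b|}\,\sum\nolimits_*\frac{|p_*|^3}{p_*^2+b^2}\,|\hat\psi(p_*)|^2\,.
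\label{msd}
\end{equation}
The initial states used in \cite{BES} are smooth and supported in an interval of length $c\Delta$, so this limit is positive for every one of them.

Note also that $|X_{w^2}|=1$ with probability $e^{-w^2}$. Each active resonance therefore contributes to $\nu$ an atom at $u_*$. This describes peaks traveling at speed $u_*c$, with total weight asymptotic to
\[
\sqrt\pi\,(\rho_*/u_*)\,|\hat\psi(p_*)|^2\,N^{-1/2}\,.
\]
In the averaged walk of \cite{BES}, by contrast, the ballistic peak has the exponentially small weight $\cos^{2N}b$.

\section{Discussion}

The two questions about the dynamics left open in \cite{BES} can now be answered. First, the QW approximation gives the right diffusion coefficient at leading order when $b$ and the momenta present in the state are small. It is not enough that the {\em mean} momentum be small. A state confined to an interval of length $c\Delta$ always reaches the resonances, and its mean square displacement then grows as $t^{3/2}$ rather than $t$.

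Second, a rest mass does not prevent the bulk of the packet from diffusing. By \eqref{main}, at small $p$ and $b$ the mass has little effect on the diffusion coefficient provided $m_0c^2\Delta/\hbar\ll1$. The magnetic energy need not exceed the rest energy.

These conclusions hold for almost every field history, so they apply to a beam of particles that all experience the same fluctuating field. The initial state enters the limits in Theorems 2 and 3 only through $|\hat\psi(p)|^2$, and it may be chosen to have positive energy. The theory remains a one-particle theory, however, and we have not addressed the interpretation of the transitions to negative energy caused by the switching.

Some cases lie outside our results. Theorem 1 assumes independent steps, whereas the averaged theory \cite{AVWW,Joye,HJ} also allows Markovian noise. Theorem 3 excludes $m\pm b\in\pi{\mathbb Z}$, where a resonance lies at zero momentum, and it relies on the field being redrawn at exactly equal intervals. We expect a small jitter in those intervals to restrict \eqref{msd} to a long but finite range of times, but we have not proved this.

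\end{document}
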